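\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\WW}{{\mathcal W}}

\begin{document}

\title{THE ASPHERICITY OF TORUS SURGERIES ON SURFACE BUNDLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that surgery on a straight family of fibered tori in a surface bundle
over a surface always gives an aspherical $4$-manifold, provided that no
multiplicity is zero. The monodromy, the number of tori and the surgery
directions are arbitrary. In particular, Luttinger surgeries of this kind never
produce an exotic $(2n+1)(S^{2}\times S^{2})$, for any $n\geq 0$.
\end{abstract}

\section{Introduction}
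\label{intro}

The geography problem asks which values of
\[ \chi(X)=\frac{\sigma(X)+e(X)}{4}, \qquad {\mathbf c}(X)=3\sigma(X)+2e(X) \]
are taken by simply connected symplectic $4$-manifolds. In the spin case,
J.~Park \cite{p} realized all but finitely many allowed lattice points with
$0\leq {\mathbf c}\leq 8.76\chi$, and so obtained exotic smooth structures on
$(2n+1)(S^{2}\times S^{2})$ for large $n$. R.~\.{I}.~Baykur and N.~Hamada
\cite{bh} later reached every $n\geq 5$ by means of Lefschetz fibrations; see
\cite{b2} for subsequent work.

The most direct attack on small $n$ is the reverse engineering of R.~Fintushel,
B.~D.~Park and R.~Stern \cite{fps}. One starts from a surface bundle with the
right $(\chi,{\mathbf c})$, and kills its first homology by Luttinger surgeries
(\cite{adk}) on tori lying over circles in the base. This is done for a product
in \cite{fps}, and for twisted bundles by A.~Akhmedov and B.~D.~Park \cite{ap}
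and by T.~Lidman and L.~Piccirillo \cite{lp}. The result has perfect
fundamental group, and everything depends on the following question.

\medskip
\noindent{\bf Problem.} {\em Can the bundle, the tori and the surgeries be
chosen so that the resulting manifold is simply connected?}
\medskip

The question matters for large $n$ too. A product of circles in a product of
surfaces is Lagrangian for symplectic forms of both orientations. K.~Yasui
\cite{y} proved that a closed $4$-manifold with
$b_2^{+}\equiv b_2^{-}\equiv 3 \pmod 4$ which is symplectic in both orientations
has $1$-handles in every handle decomposition. A simply connected example would
therefore solve Problem~4.18 of Kirby's list.

We show that the answer is no, under a mild condition on the position of the
tori. Call a torus in a surface bundle {\em fibered} if it is a bundle of
essential simple closed curves over a simple closed curve in the base. Roughly,
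a family of disjoint fibered tori is {\em straight} if all these curves can be
taken parallel to geodesics. The {\em multiplicity} of a surgery is the
coefficient of the meridian in the curve which is killed; it is $\pm1$ for a
Luttinger surgery on a product of circles. Precise definitions are given in
Section~\ref{sec-2}.

\begin{theorem}
\label{main}
Let $X\to B$ be an oriented bundle whose fiber is a closed surface of genus at
least $2$ and whose base is a closed oriented surface of genus at least $1$.
Let $X'$ be obtained by surgeries of non-zero multiplicity on a straight family
of fibered tori in $X$. Then $X'$ is aspherical. Moreover, every fiber disjoint
from the surgeries, and the core torus of every surgery, is $\pi_1$-injective
in $X'$.
\end{theorem}

\noindent{\em Remark.} Baykur \cite{b1} has recently ruled out some candidates
for an exotic $S^2\times S^2$, and no priority is claimed for the cases treated
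there. For particular bundles one can often cut $X'$ along hypersurfaces missing
the tori and argue with graphs of groups. Theorem~\ref{main} needs no such
hypersurface, and it treats all monodromies at once. Its proof adapts the
argument excluding disks and monogons which is familiar from essential
laminations \cite{go}, and the analysis of planar surfaces which is familiar
from Dehn surgery \cite{gl}. The role of the leaf space is played by the circle
at infinity of the fiber.

\begin{corollary}
\label{finale}
No manifold $X'$ as in Theorem~\ref{main} is homeomorphic to a connected sum of
copies of $S^2\times S^2$. On the other hand, for every $n\geq 0$ there is such
an $X'$ which is spin, is symplectic in both orientations, and has the integral
cohomology ring of $(2n+1)(S^{2}\times S^{2})$.
\end{corollary}

This is an obstruction to a method, and it falls short of the main existence
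questions of the subject. It says nothing about the conjectural inequality
${\mathbf c}\leq 9\chi$ (see \cite{fhp}), and it does not solve Kirby's problem.
Nor does it decide whether an exotic $S^2\times S^2$ exists. One has been
announced in \cite{w}; we have not compared that construction with the
hypotheses of Theorem~\ref{main}.

In Section~\ref{sec-2} we describe the surgeries, give examples, and prove a
combinatorial statement about disks and spheres in $X'$. In Section~\ref{sec-3}
we deduce Theorem~\ref{main} and Corollary~\ref{finale}.

\section{Surgery on fibered tori}
\label{sec-2}

Let $\pi:X\to B$ be as in Theorem~\ref{main}, with fiber $F$. Let
$T_1,\dots,T_k$ be disjoint fibered tori, and put $\alpha_i=\pi(T_i)$ and
$M_i=\pi^{-1}(\alpha_i)$. The torus $T_i$ is two-sided in the $3$-manifold $M_i$,
and we fix a positive side.

\medskip
\noindent{\bf Definition.} The family is {\bf straight} if there are a metric of
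constant curvature on $B$ and a smooth family of hyperbolic metrics on the
fibers with the following properties.
\begin{itemize}
\item Each $\alpha_i$ runs at constant distance from a simple closed geodesic
isotopic to it. The $\alpha_i$ meet transversely and have no triple points.
\item For each $i$ there is a number $h_i$ such that, in every fiber over
$\alpha_i$, the curve cut out by $T_i$ runs at signed distance $h_i$ from the
closed geodesic isotopic to it.
\end{itemize}
\medskip

Choose thin tubular neighborhoods $\nu T_i$ adapted to $\pi$, and let
$N=X\setminus\bigcup\mathrm{int}\,\nu T_i$. The hypersurface $M_i$ meets
$\partial\nu T_i$ in two parallel copies $T_i^{+},T_i^{-}$ of $T_i$. A surgery
glues a copy of $T^2\times D^2$ to $\partial \nu T_i$ so as to kill a primitive
class
\[ \gamma_i=p_i\mu_i+\lambda_i, \]
where $\mu_i$ is the meridian and $\lambda_i\in H_1(T_i^+;\Z)$. The integer
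$p_i$ is the {\bf multiplicity}. From now on the family is straight, every $p_i$
is non-zero, and $X'$ is the surgered manifold.

\medskip
\noindent{\em Example 1.} Let $X=\Sigma_2\times\Sigma_h$ with $h\geq2$. Let
$a_1,b_1,a_2,b_2$ be standard curves on the fiber $\Sigma_2$, and let $c_j,d_j$
be standard curves on the base $\Sigma_h$. Following \cite{fps}, consider the
pairs $(T_i;\lambda_i)$
\[ (a_1\times c_1;a_1),\ (b_1\times c_1;b_1),\ (a_2\times c_2;a_2),\
(b_2\times c_2;b_2),\]
\[ (a_2\times c_1;c_1),\ (a_2\times d_1;d_1),\
(a_1\times c_j;c_j),\ (a_1\times d_j;d_j)\quad (2\leq j\leq h). \]
Each torus is formed from its own parallel copies of the two geodesics. These
$2h+4$ tori are disjoint, and they form a straight family.

\medskip
\noindent{\em Example 2.} Suppose that the first condition of the definition
holds, and that over each point of $\alpha_i\cap\alpha_j$ with $i\neq j$ the
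curves cut out by $T_i$ and $T_j$ are not isotopic. Then the family is straight,
with all $h_i=0$, after a fiberwise isotopy. Indeed, in each of the finitely many
fibers containing two curves, an ambient isotopy makes both geodesic. These
isotopies extend along the $\alpha_i$, because the space of simple closed curves
in an essential isotopy class is contractible (\cite{gr}).

For instance, let $c,e\subset F$ be disjoint, non-isotopic, essential oriented
curves. Let $\varphi,\psi$ be any orientation-preserving diffeomorphisms with
$\varphi(c)=c$ and $\psi(e)=e$. The bundle over a punctured torus with
monodromies $\varphi,\psi$ along the two core circles contains two disjoint
fibered tori. The basic piece in \cite{lp} is obtained by surgery on such a pair.
Applying Theorem~\ref{main} to the same two tori in the double of the bundle, we
see that $\pi_1(F)$ injects into the fundamental group of any such piece.

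\begin{lemma}
\label{lem-N}
The manifold $N$ is aspherical, and each $\partial\nu T_i$ is $\pi_1$-injective
in $N$.
\end{lemma}

\begin{proof}
Pull $X$ back to the universal cover $\widetilde B$. The tori lift to a locally
finite family of cylinders. Let $\rho$ be the squared distance from a generic
point of $\widetilde B$, viewed as a proper function on the pulled-back bundle.
On a curve at constant distance from a geodesic, $\rho$ has a single critical
point, which is a non-degenerate minimum. So on each cylinder it has a single
critical circle, which is a minimum. When $\rho$ passes such a level, the
sublevel set in the complement of the cylinders changes, up to homotopy, by
attaching $S^1\times[0,1]$ along its boundary. In the universal cover
$\widetilde X$, this amounts to attaching copies of $\R\times[0,1]$ along
$\R\times\{0,1\}$. Hence the preimage of $N$ in $\widetilde X$ is homotopy
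equivalent to a graph.

The torus $T_i$ is $\pi_1$-injective in $X$. So a class in
$\pi_1(\partial\nu T_i)$ which dies in $N$ is a multiple $m\mu_i$. Its lift to
the contractible manifold $\widetilde X$ has linking number $m$ with a plane
covering $T_i$, and therefore $m=0$.
\end{proof}

\noindent{\bf Half-planes.} For $x\in X$, let $F_x$ be the fiber through $x$, and
let $(\widetilde F_x,o_x)$ be the universal cover of $(F_x,x)$. It is a
hyperbolic plane. Let $I$ be an open arc with two distinct endpoints in its
circle at infinity, and let $h\in\R$. The {\em half-plane} $H=(I,h)$ is the set
of points whose signed distance from the geodesic joining the endpoints of $I$,
counted positively towards $I$, is greater than $h$. The opposite half-plane is
$H^*=(I^*,-h)$, where $I^*$ is the complementary open arc. Define a partial order
by
\[ (I,h)<(I',h') \iff I\subsetneq I', \ \text{ or }\ I=I' \text{ and } h>h'. \]
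A proper inclusion $H\subsetneq H'$ implies $H<H'$. The involution $*$ reverses
the order, and $H$ and $H^*$ are never comparable.

The groups $\pi_1(F_x,x)$ form a local system on $X$, and so do their boundaries,
which are the circles at infinity. We transport $(I,h)$ by transporting $I$ and
keeping $h$ fixed. This defines a local system $\HH$ on $X$ of ordered sets with
involution.

If $x\in M_i$, the preimage of $T_i$ in $\widetilde F_x$ is a union of disjoint
{\em lines of type $i$}. By straightness, the two sides of such a line are
half-planes, and they are parallel in $\HH$ as $x$ moves in $M_i$. For $x\in T_i$
the point $o_x$ lies on a line, whose sides we call $R_i^+$ and
$R_i^-=(R_i^+)^*$. These extend to parallel sections of $\HH$ over $\nu T_i$.

Now let $x\in N\cap\bigcup M_i$. There are lines of one or two types in
$\widetilde F_x$, and all of them are disjoint because the tori are disjoint. Let
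$\Omega_x$ be the complementary region containing $o_x$. A {\em wall} at $x$ is a
half-plane which contains $\Omega_x$ and is bounded by one of the boundary lines
of $\Omega_x$. Its type is the type of that line. Write $\WW_x$ for the set of
walls. At a point of $T_i^{\pm}$, the half-plane $R_i^{\pm}$ is a wall.

\begin{lemma}
\label{lem-wall}
$(1)$ If $H,H'\in\WW_x$ are distinct, then $H^*<H'$.

$(2)$ If $x\in M_i\cap\partial\nu T_j$ with $i\neq j$, and $H\in\WW_x$ has type
$i$, then $H^*<R_j^{+}$ or $H^*<R_j^-$.
\end{lemma}

\begin{proof}
In (1), the closures of $H^*$ and $H'^*$ in $\widetilde F_x$ are disjoint, so
$H^*\subsetneq H'$. For (2), move $x$ within $M_i\cap\nu T_j$ to a point
$y\in T_j$. This path misses $T_i$, so $H$ still contains $o_y$. The line of type
$j$ through $o_y$ misses $\partial H$, and hence lies in $H$. Thus $H^*$ is
properly contained in one of its sides.
\end{proof}

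\noindent{\bf Diagrams.} Fix a fiber $F_0\subset \mathrm{int}\,N$. Let $D$ be a
sphere or a disk, and let $f:D\to X'$ be a map. If $D$ is a disk, assume that
$f(\partial D)$ lies in $F_0$ or in some $\partial\nu T_j$. After a homotopy
preserving this condition, we can arrange the following.
\begin{itemize}
\item Finitely many disjoint disks in the interior of $D$ map to meridian disks
of the copies of $T^2\times D^2$. The remaining planar surface $P$ maps to $N$.
We call the boundaries of these disks {\em holes}. A hole on $\partial\nu T_i$
represents $\pm\gamma_i$.
\item The maps $f|_P$ and $f|_{\partial P}$ are transverse to the $M_i$ and to
their intersections.
\item If a component of $\partial P$ maps to $\partial\nu T_i$, then all its
intersections with $T_i^+$ have the same sign, and likewise for $T_i^-$.
\end{itemize}
We then call $f$ a {\em diagram}. Since $p_i\neq0$, {\em every hole on
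$\partial\nu T_i$ meets both $T_i^+$ and $T_i^-$}.

The set $\Gamma=P\cap f^{-1}(\bigcup M_i)$ is a union of arcs and circles. Its
double points are called {\em crossings}, and they cut it into {\em edges}. The
{\em complexity} of $f$ is the pair
\[ (\text{number of holes},\ \text{number of crossings}), \]
ordered lexicographically. We pull $\HH$ back to $P$ and the walls back to
$\Gamma$.

Along an edge, each wall continues as a parallel family of walls. Suppose that a
wall $H$ of type $i$ arrives at a crossing $x$ of types $i$ and $j$. If
$H\in\WW_x$, it continues along the opposite edge. Otherwise a line of type $j$
separates $o_x$ from $\partial H$. The separating line nearest to $o_x$ then
bounds a wall $H'\in\WW_x$ of type $j$ with $H'<H$, and we say that $H$ is
{\em blocked} by $H'$.

A {\em strand} is a maximal continuation of a wall. A strand of type $i$ can end
only by being blocked or by reaching $\partial P$. An end is called a {\em root}
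if it maps to $T_i^{\pm}$ and the wall there is $R_i^{\pm}$. A strand is
{\em reducible} if it has two roots, or if it passes through a crossing and
closes up after one turn around a circle of $\Gamma$.

\begin{lemma}
\label{lem-strand}
The path or loop underlying a reducible strand of type $i$ is homotopic, within
$M_i\cap N$, into one of the tori $T_i^{\pm}$. For a path the homotopy fixes the
endpoints.
\end{lemma}

\begin{proof}
Lift to the universal cover of $M_i$, which is a family of planes
$\widetilde F_t$, $t\in\R$. The line bounding the wall sweeps out a plane
$\widetilde T$ covering $T_i$. In each $\widetilde F_t$, take the region
complementary to all lines which is adjacent to $\widetilde T$ on the side of the
wall. The union $U$ of these regions contains the lifted strand, and it misses
the preimages of all the tori. It is a product of $\R$ with a disk, slit along
half-planes in a discrete set of levels, and it retracts by deformation onto a
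parallel copy of $\widetilde T$. For a closed strand the retraction can be taken
invariant under the covering translation defined by the loop. Finally, push the
resulting homotopy out of the thin neighborhoods of the tori.
\end{proof}

The following proposition is the main step.

\begin{proposition}
\label{main-pro}
A diagram with at least one hole has a reducible strand.
\end{proposition}

\begin{proof}
Assume that no strand is reducible. We construct a planar graph from $\Gamma$
and obtain a contradiction from Euler's formula.

\medskip
\noindent{\em Construction of the graph.} For each hole, lying on
$\partial\nu T_i$ say, choose one point mapping to $T_i^+$ and one mapping to
$T_i^-$. Treat these points in turn. If the edge of $\Gamma$ at the point has
already been drawn, do nothing. Otherwise draw a path along the strand rooted
there. Whenever the current wall is blocked, switch to the strand of the blocking
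wall, in a direction which does not lead to a root. This is possible because no
strand has two roots. Stop as soon as the path reaches $\partial P$ or a point
which has already been drawn, possibly by the same path. No path arrives at a
root.

Every drawn edge $e$ has a direction and a label $L_e$, namely the wall which was
followed along it. Give the reversed edge the label $L_e^*$. Collapse each
component of $\partial P$ to a point. The drawn edges now form a non-empty finite
graph $G$ in a sphere. Its vertices are the holes, some of the crossings, and
possibly $\partial D$.

\medskip
\noindent{\em Signs.} At each vertex we choose a half-plane $R$ so that every
half-edge, directed away from the vertex, has label $\leq R$ or $\leq R^*$. We
call the half-edge positive or negative accordingly.

At a boundary circle on $\partial\nu T_i$, take $R=R_i^+$, which is parallel
around the whole circle. A path starting there has label $R$ or $R^*$. A path
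arriving there with label $L$ does not arrive at a root, so $L^*<R$ or $L^*<R^*$
by Lemma~\ref{lem-wall}. If it arrives at a point of $T_i^{\pm}$, then
$L^*<R_i^{\pm}$. Hence the two chosen points of a hole carry half-edges of
opposite signs.

At a crossing $x$, let $R\in\WW_x$ be the label with which the first path to
visit $x$ left it. This gives a positive half-edge. All other edges at $x$ were
drawn towards $x$. Such an edge has a label $L\geq H$, where $H\in\WW_x$ is
either $L$ itself or the wall blocking it. If $H=R$, then $L^*\leq R^*$; this is
the case for the edge by which the first path arrived. If $H\neq R$, then
$L^*\leq H^*<R$ by Lemma~\ref{lem-wall}.

Thus both signs occur at every vertex, except possibly at $\partial D$.

\medskip
\noindent{\em A face with at most one cusp.} Call a corner between consecutive
half-edges {\em smooth} if their signs differ, and a {\em cusp} otherwise. Let
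$s_v$ be the number of smooth corners at $v$. Then $s_v\geq2$ unless
$v=\partial D$. For a component $G_0$ of $G$, Euler's formula gives
\[ \sum_{\text{faces }Q\text{ of }G_0}
\Bigl(1-\tfrac12\,\#\{\text{cusps of }Q\}\Bigr)
=2+\sum_{v\in G_0}\Bigl(\frac{s_v}{2}-1\Bigr). \]
If $G$ is connected and contains $\partial D$, take $G_0=G$. The sum is then at
least $1$. Otherwise take an innermost component $G_0$ not containing
$\partial D$, so that the other components and $\partial D$ all lie in one face
of $G_0$. The sum is then at least $2$, and that face contributes at most $1$.

In both cases there is a face $Q$ with at most one cusp whose interior contains
no boundary circle of $P$. Its boundary, completed by arcs of $\partial P$, is
null-homotopic in $P$. So we may trivialize $\HH$ along it.

\medskip
\noindent{\em The contradiction.} Walk around $Q$, and let $L_1,\dots,L_m$ be the
labels of the edges in the direction of travel. At a smooth corner we have
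$L_l^*\leq R^*$ and $L_{l+1}\leq R$, or the same with $R$ and $R^*$ exchanged.
Hence
\[ L_l\geq R\geq L_{l+1} \qquad\text{or}\qquad L_l\geq R^*\geq L_{l+1}. \]

Suppose that there is one cusp, and start the walk there. After exchanging $R$
and $R^*$ at the cusp if necessary, $L_1\leq R$ and $L_m^*\leq R$. Then
$R^*\leq L_m\leq L_1\leq R$, which is impossible.

Suppose that there is no cusp. Then all the inequalities are equalities. By the
discussion of signs, equality at a boundary circle forces both edges of the
corner to have been drawn away from it. Equality at a crossing forces one edge to
have been drawn towards it and the other away from it, along the same strand. In
particular there is no corner towards which both edges were drawn. Since the walk
is closed, there is then no corner away from which both were drawn. So the walk
meets only crossings, and it follows a single strand. Each drawn edge has just
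one label, so this strand closes up after one turn. It is therefore reducible,
contrary to our assumption.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{sec-3}

We first explain how a reducible strand of type $i$ simplifies a diagram.

\medskip
\noindent{\em Move 1.} Suppose that the strand has two roots. By
Lemma~\ref{lem-strand} both lie on the same torus $T_i^\pm$. The two ends of an
arc of $f^{-1}(M_i)$ are intersections of $\partial P$ with $M_i$ of opposite
signs, so they lie on different components of $\partial P$. Homotope a band
around the arc into $\partial\nu T_i$.

If both components are holes, they represent opposite classes. The band and the
two meridian disks then form a disk in $T^2\times D^2$ whose boundary is
null-homotopic in $\partial\nu T_i$, and we push this disk into $N$. If one
component is $\partial D$, we delete the band and the meridian disk from $D$.
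This changes the class of $\partial D$ by $\pm\gamma_i$. In either case the
number of holes decreases.

\medskip
\noindent{\em Move 2.} Suppose that the strand closes up along a circle $C$. By
Lemma~\ref{lem-strand}, an annulus in $M_i\cap N$ joins $f|_C$ to a loop $\lambda$
in $T_i^\pm$. Cut $D$ along $C$ and attach this annulus to each piece. Push each
copy slightly off $M_i$, towards the side from which that piece approaches $M_i$.
If $\lambda$ is null-homotopic in $T_i^\pm$, cap it off by a disk pushed in the
same way.

The new parts lie over curves parallel to $\alpha_i$, so they contain no
crossings. Since $C$ passes through a crossing, each piece has fewer crossings
than $f$, and it has no more holes.

\medskip
\noindent{\bf Claim 1.} {\em The kernel of
$\pi_1(\partial\nu T_j)\to\pi_1(X')$ is generated by $\gamma_j$. Hence the core
tori are $\pi_1$-injective.}

\medskip
\noindent{\em Proof of Claim 1.} Otherwise, choose a diagram of least complexity,
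among all $j$, whose boundary lies on $\partial\nu T_j$ and is not a multiple of
$\gamma_j$. It has a hole by Lemma~\ref{lem-N}, so it has a reducible strand by
Proposition~\ref{main-pro}. Move 1 would give a smaller counterexample. So would
Move 2. Indeed, if $\lambda$ is trivial, we take the capped-off piece containing
$\partial D$. If $\lambda$ is non-trivial, it is not a multiple of $\gamma_i$
because $p_i\neq0$, and we take the piece inside $C$. \hfill$\Box$

\medskip
It follows that the loop $\lambda$ in Move 2 is always trivial, since it bounds a
disk in $X'$.

\medskip
\noindent{\bf Claim 2.} {\em The fiber $F_0$ is $\pi_1$-injective in $X'$, and
$\pi_2(X')=0$.}

\medskip
\noindent{\em Proof of Claim 2.} Suppose that a loop in $F_0$ dies in $X'$, and
span it by a diagram of least complexity. Either move would lower the complexity
without changing the boundary. By Proposition~\ref{main-pro} there are therefore
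no holes. So the loop dies in $X$, and hence in $F_0$ because $\pi_2(B)=0$.

Next suppose that $\pi_2(X')\neq0$, and choose an essential spherical diagram of
least complexity. It has a hole, since $\pi_2(N)=0$ by Lemma~\ref{lem-N}, so it
has a reducible strand. Move 1 is a homotopy which lowers the complexity. Move 2
writes the sphere as a sum of two spheres of lower complexity, one of which is
essential. Both are contradictions. \hfill$\Box$

\medskip
\noindent{\bf Claim 3.} {\em The manifold $X'$ is aspherical.}

\medskip
\noindent{\em Proof of Claim 3.} The group $\Pi=\pi_1(X')$ is infinite by
Claim~2. We show that it has one end. If not, Stallings' theorem \cite{st} gives
an action of $\Pi$ on a tree with finite edge stabilizers and no fixed vertex.

Let $\widehat N$ be the preimage of $N$ in the universal cover of $X'$. It is
connected, since $\pi_1(N)\to\Pi$ is onto. Consider the points of $\widehat N$
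which do not lie over the thin strips $\pi(\nu T_i)$. By Claim~2, the fiber
through such a point determines a closed surface subgroup of $\Pi$. This subgroup
has one end, so it fixes a unique vertex of the tree. The vertex depends on the
point in an equivariant and locally constant way.

When we cross a single strip $\pi(\nu T_i)$, the surface groups on its two sides
share an infinite subgroup. It is the fundamental group of a component of the
fiber cut along the curve of $T_i$. So they fix the same vertex. Since the tori
and the intersections $M_i\cap M_j$ have codimension two, any two of our points
are joined by a sequence of such steps. The vertex is therefore constant, and so
it is fixed by $\Pi$. This is a contradiction.

By Poincar\'e duality, the universal cover of $X'$ has
$H_3\cong H^1(\Pi;\Z\Pi)=0$ and $H_4=0$. It has $H_2=0$ by Claim~2. Hence it is
contractible. \hfill$\Box$

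\medskip
This proves Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{finale}]
The first statement is immediate. For the second, take Example~1 with $h=n+2$
and all $p_i=1$. The tori are Lagrangian for both product forms
$\omega_F\pm\omega_B$, and the surgeries are Luttinger surgeries for each of
them. So $X'$ is symplectic in both orientations (\cite{adk}).

The classes of the tori are distinct members of the product basis of
$H_2(X;\Z)$. Hence the meridians are null-homologous in $N$, and
$H_1(N;\Z)=H_1(X;\Z)$. The $\lambda_i$ form a basis of this group, so
$H_1(X';\Z)=0$. Since $e(X')=4n+4$, the group $H_2(X';\Z)$ is free of rank $4n+2$.

The product basis of $H_2(X;\Z)$ consists of $4h+1$ hyperbolic pairs, of which
$2h+4$ contain a surgered torus. The other $2n+1$ pairs are represented by
surfaces in $N$. They span a unimodular sublattice of full rank in $H_2(X';\Z)$,
which must be the whole lattice. So the intersection form of $X'$ is that of
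$(2n+1)(S^2\times S^2)$. As it is even and $H_1(X';\Z)=0$, the manifold $X'$ is
spin.
\end{proof}

\noindent{\em Remarks.}
1. The hypothesis $p_i\neq0$ cannot be dropped, since a surgery of multiplicity
zero can kill an essential curve of the fiber directly.

2. The proof uses the local system $\HH$ on all of $X$. It does not extend over
the singular fibers of a Lefschetz fibration, so the theorem does not apply to
the constructions of \cite{bh}.

\end{document}
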